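# Fixed point clustering with guarantees: A criterion for the number of saddle points

Claude

*Autonomous unpublished manuscript*

This report gives fixed point clustering a criterion that is provably correct. A data point is marked when its K-Means cluster holds more than the average number of points. For noisy signals that dwell near hyperbolic fixed points, the marks determine the exact number of these points, their order and their time windows. The window borders are independent of the number of clusters up to a bounded time, and a suitable number of clusters can be computed from the data. The earlier membership function of Hutt and Kruggel is shown to lack this independence.

## 1 Introduction

Fixed point clustering [1] divides a multichannel signal into phases near saddle points and transitions between them. Hutt and Kruggel [2] summed K-Means results over the number of clusters $k$ to obtain a membership function $M(t)$; see also [3]. From a simulation they concluded that its plateaus locate the saddles independently of $k$. Later methods select recurrence thresholds [4, 5, 6] or cluster the segments between change points [7]. These methods are validated numerically, and we know of no recovery theorem for saddle sequences for any of them. Such a theorem is needed, because common criteria report spurious cluster numbers on trajectories [8].

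We first estimate the size of every cluster of a K-Means solution (Theorem 1). From this we derive a new membership function and prove that it recovers the fixed points and their windows (Theorem 2), with no parameter to tune (Corollary 3). We then show that the plateaus of $M(t)$ shrink as more runs are summed (Proposition 4). With the algorithm used in [2], $M(t)$ even becomes proportional to the speed of the signal (Theorem 5).

Several ingredients are known. The exponent $2/3$ below is that of scalar quantization [9, 10], and Wong [11] used K-Means clusters to find regions of high density. Insertion and deletion of centers give local estimates for optimal quantizers of a fixed density [12, 13]. Relocating centers of low utility is due to Fritzke [14]; see also [15]. Our estimate applies to finite, noisy data and to solutions computable in polynomial time. It remains uniform while the data concentrate at the saddles.

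## 2 Fixed Point Clustering (FPC)

### The signal and the data

Let $f$ be a $C^1$ vector field on $\mathbb R^N$. The signal stays in a compact convex set $\Omega$ and obeys
$$\dot q=f(q)+\Gamma(t),\qquad |\Gamma(t)|\le\eta,\qquad 0\le t\le T .$$
The zeros of $f$ in $\Omega$ are assumed hyperbolic and form a finite set $\Xi\neq\emptyset$. Neither $f$ nor $\Xi$ is known to the algorithm.

For each $\xi\in\Xi$ there is a symmetric matrix $H$ with $H\,Df(\xi)+Df(\xi)^{\top}H\ge I$. It is a difference of Lyapunov forms of the unstable and stable parts. Choose the unit of length so small that the closed balls $B(\xi,2)$ are disjoint and
$$|f(\xi+y)-Df(\xi)y|\le |y|/(8\|H\|)\qquad\text{for } |y|\le2 .$$
Put $r(x)=\min\{1,\operatorname{dist}(x,\Xi)\}$. There are $\lambda,\Lambda>0$ such that, on $\Omega$, $f$ is $\Lambda$-Lipschitz and $\lambda r\le|f|\le\Lambda r$. We make three assumptions.

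* **(A1)** The signal reaches $\{r=1\}$. The record consists of $J$ consecutive intervals, called laps. Each has length at least $1$ and spends at most a time $T_0$ in $\{r=1\}$.
* **(A2)** For every $t$, at least $\beta J$ laps pass within distance $\sigma$ of $q(t)$.
* **(A3)** The data are $x_0,\dots,x_{n-1}$. With $\Delta=T/n$ and $t_i=i\Delta$, the sample $x_i$ lies within $\sigma$ of the convex hull of $q([t_i,t_{i+1}])$.

For a fixed number of transitions, as in [2], take $J=\beta=1$. Then (A2) holds automatically. Larger $J$ admits arbitrarily long recurrent records. Assumption (A3) covers point samples and block averages, with arbitrary errors of size $\sigma$.

Write $L=T/J$ and $\nu=\eta+\sigma$. Long dwell times mean large $L$. Positive constants $c,C$ may change from line to line. They depend only on $f,\Omega,T_0,\beta$ and the unit of length. An integer $k\ge2$ is *admissible* if
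$$\nu L^{3/2}\le\varepsilon,\qquad k\Delta\le\varepsilon,\qquad k\sigma\sqrt L\le\varepsilon, \tag{1}$$
where $\varepsilon$ is a sufficiently small constant of the same kind. In particular, $\nu,\Delta\le\varepsilon$ is assumed throughout.

A *passage* is a maximal time interval on which $y=q-\xi$ satisfies $|y|<2$, for some $\xi\in\Xi$.

**Lemma 1.** *Let $\rho>0$ and $\rho\ge C\eta$.*

*(i) A passage spends at most a time $C$ in $\{\rho\le|y|\le2\rho\}$, and a lap at most a time $C$ in $\{\rho\le r\le2\rho\}$.*

*(ii) If $t'<t<t''$ lie in one passage, then $|y(t)|\le C\max\{|y(t')|,|y(t'')|,\eta\}$.*

*(iii) If $z\in\Omega$, $r(z)=\rho$ and $R\le3\rho/4$, then a lap spends at most a time $CR/\rho$ in $B(z,R)$.*

*Proof.* During a passage, $Q=y^\top Hy$ satisfies $\dot Q\ge|y|^2/2$ whenever $|y|\ge8\|H\|\eta$. Put $Q_0=64\|H\|^3\eta^2$. Then $\Psi=\operatorname{sign}(Q)(|Q|-Q_0)_+$ is nondecreasing, and $|\Psi|\le\|H\||y|^2$.

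Since $|\dot y|\le\Lambda|y|+\eta$, there is a constant $\tau>0$ such that $|y(t)|\ge\rho$ implies $|y|\ge\rho/2$ on $[t,t+\tau]$. If this interval lies in the passage, then
$$\Psi(t+\tau)-\Psi(t)\ge\tau\rho^2/8-2Q_0\ge\tau\rho^2/16. \tag{2}$$

In the shell of (i) we have $|\Psi|\le4\|H\|\rho^2$. By (2), any $\tau$-separated set of times in the shell has at most $C$ elements. This proves (i) for a passage. Crossing from $|y|=1$ to $|y|=2$ takes a time at least $c$. By (A1), a lap therefore meets $\{r<1\}$ in at most $C$ passages, which proves (i) for a lap.

For (ii), we may suppose that $\rho=|y(t)|$ exceeds both $C\eta$ and $2|y(t'')|$. Then $t+\tau<t''$, and (2) gives $\tau\rho^2/16\le\|H\|(|y(t')|^2+|y(t'')|^2)$.

For (iii), choose a small constant $\theta$. In $B(z,2\theta\rho)$ the speed is at most $C\rho$, and the velocity component along $f(z)$ is at least $\lambda\rho/2$. Let $R\le\theta\rho$. After any visit to $B(z,R)$, the signal stays in $B(z,2\theta\rho)$ for a constant time. At most $4R/(\lambda\rho)$ of that time is spent in $B(z,R)$. By (i), at most $C$ such intervals cover all visits in a lap. For $R>\theta\rho$, use (i) directly. ∎

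Let $\mu$ give weight $\Delta/J$ to each sample, so that its total mass is $L$. Put $w=r+\nu$ and $s=C_0(\sigma+\Delta w)$, with a large constant $C_0$.

**Lemma 2.** *Let $x$ be a sample and $R\ge s(x)$, $R>0$.*

*(a) $\mu(B(x,R))\ge cR/(w(x)+R)$.*

*(b) If $r(x)\ge C\nu$ and $R\le r(x)/2$, then $\mu(B(x,R))\le CR/r(x)$.*

*(c) $\int w^p\,d\mu\le C(1+L\nu^p)$ for $p=1/3$ and $p=2/3$.*

*(d) The samples adjacent to $x$ in time lie within $s(x)$ of $x$.*

*Proof.* For $t\in[t_i,t_{i+1}]$, Gronwall's inequality and (A3) give
$$|x_i-q(t)|\le\sigma+C\Delta\,\big(r(q(t))+\eta\big). \tag{3}$$
Hence $w(x_i)$ and $w(q(t))$ are comparable, and (d) follows. Summing Lemma 1(i) over dyadic shells gives (c).

For (a), at least $\beta J$ laps enter $B(x,R/4)$. In $B(x,R/2)$ the speed is at most $C(w(x)+R)$, so each of these laps spends at least a time $cR/(w(x)+R)$ there. By (3), the corresponding samples lie in $B(x,R)$.

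For (b), let $x=x_i$ and note that $s(x)\le r(x)/10$. By (3), at all times belonging to samples in $B(x,R)$, the signal lies in $B(q(t_i),R+s(x))$. Now apply Lemma 1(iii). ∎

### The clustering algorithm

Given centers $z_1,\dots,z_k$, assign each sample to a nearest center. This defines clusters $V_j$. Let $d_1(x)$ be the distance from $x$ to its own center, and $d_2(x)$ the distance to the nearest other center. Define
$$W=\int d_1^2\,d\mu,\qquad U_j=\int_{V_j}(d_2^2-d_1^2)\,d\mu,\qquad \gamma=\max_i\int\big(d_1(x)^2-|x-x_i|^2\big)_+\,d\mu(x).$$
Here $W$ is the K-Means cost, $U_j$ is the loss from deleting $z_j$, and $\gamma$ is the largest gain from inserting a sample as a new center. We call the centers *balanced* if
$$U_j\ge\gamma/2\quad\text{for all } j. \tag{4}$$
This condition is unaffected by the normalization of $\mu$, so it can be checked from the data alone.

Start from any $k$ samples. While (4) fails for some $j$, move $z_j$ to a sample attaining $\gamma$. Deleting a center can only increase the gain of an insertion, so each move lowers $W$ by more than $\gamma/2$. Ordinary K-Means steps may be performed between the moves. Every global minimizer of $W$ is balanced, but global optimality will not be needed.

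### Cluster sizes

Define the *load* $\ell_k(x)$ as the number of samples in the cluster of $x$, divided by the average $n/k$. Thus $\ell_k(x)=k\mu(V_j)/L$ for $x\in V_j$.

**Theorem 1.** *Let $k>|\Xi|$ be admissible, let the centers be balanced, and put $\rho_k=k^{-3/2}+\nu+(k\sigma)^3$. Every sample $x$ satisfies*
$$\ell_k(x)\ge\frac{c}{L\,(r(x)+\rho_k)^{2/3}},\qquad\text{and}\qquad \ell_k(x)\le\frac{C}{L\,r(x)^{2/3}}\quad\text{if } r(x)\ge C\rho_k .$$

*Proof.* Put $u=w+\gamma^{1/2}$ and $h=(\gamma u)^{1/3}+\sigma$. Note that $u$ is 1-Lipschitz and $h\le2u$.

*Step 1: distance to the nearest center.* Let $d=d_1(x)>4s(x)$. Inserting $x$ gains at least $d^2/2$ at every point of $B(x,d/4)$. Lemma 2(a) gives $\gamma\ge cd^3/(w(x)+d)$. So, in all cases,
$$d_1\le C(\gamma u)^{1/3}+4s. \tag{5}$$

*Step 2: lower bound on $\gamma$.* By (A1) and (3), some sample $x_*$ has $r(x_*)\ge3/4$. By Lemma 2(a), $B(x_*,1/4)$ has mass at least $c$. By (5), all clusters have diameter at most $R=C(\gamma^{1/3}+\gamma^{1/2}+\sigma+\Delta)$. If $R\le1/4$, each cluster meeting this ball has mass at most $CR$, by Lemma 2(b). In either case $R\ge c/k$. Since $\sigma+\Delta\le2\varepsilon/k$, it follows that
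$$\gamma\ge ck^{-3}. \tag{6}$$
Consequently $\Delta w\le C(\gamma w)^{1/3}$, so $s\le Ch$ and $d_1\le Ch$.

*Step 3: comparison within a cluster.* If $x$ and $x'$ share a cluster, Young's inequality gives
$$u(x')\le u(x)+Ch(x)+Ch(x')\le Cu(x)+C(\gamma u(x'))^{1/3}\le Cu(x)+\tfrac12u(x').$$
Hence $u$ and $h$ vary by at most a constant factor on each cluster.

By (4) and (6), no cluster is empty. Thus some sample of $V_j$ is adjacent in time to a sample of another cluster. By Lemma 2(d) and $d_1\le Ch$, the center of that cluster lies within $Ch(x)$ of every $x\in V_j$. Therefore
$$d_2\le Ch,\qquad \gamma/2\le U_j\le C\mu(V_j)\,h(x)^2\quad(x\in V_j). \tag{7}$$

*Step 4: upper bound on $\gamma$.* For each $\xi\in\Xi$ select a nearest center $z_\xi$. Suppose $z_j$ is not selected. Let $x\in V_j$, and let $\xi$ be a fixed point nearest to $x$. Then
$$d_2(x)-d_1(x)\le|x-z_\xi|-|x-z_j|\le2|x-\xi|\le Cw(x).$$
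On such clusters, therefore,
$$d_2^2-d_1^2\le Ch\min\{h,w\}\le C\big((\gamma w)^{2/3}+\sigma^2\big).$$
For the last inequality, bound $h^2$ if $w\ge\gamma^{1/2}$, and use $hw\le4\gamma^{1/2}w$ otherwise. Summing (4) over the unselected centers, and using Lemma 2(c), (1) and (6), we obtain
$$(k-|\Xi|)\,\gamma/2\le C\gamma^{2/3}+CL\sigma^2\le C\gamma^{2/3}.$$
Hence $\gamma\le Ck^{-3}$.

*Step 5: the loads.* We now have, up to constant factors,
$$\gamma\asymp k^{-3},\qquad h\asymp k^{-1}(r+\rho_k)^{1/3}. \tag{8}$$
The lower bound on $\ell_k$ follows from (7). If $r(x)\ge C\rho_k$, the cluster of $x$ lies in a ball about $x$ of radius $Ch(x)\le r(x)/2$. Lemma 2(b) gives the upper bound. ∎

Steps 1 and 2 did not use (4), so $W\ge\gamma\ge ck^{-3}$ for arbitrary centers. Moreover $\gamma\ge W/n$, and initially $W\le CL$. The algorithm therefore stops after at most $Cn\log(kL)$ moves.

## 3 The cluster criterion

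Compute one balanced solution for each $k=2,\dots,K$ and set
$$F_K(t_i)=\frac{1}{K-1}\,\#\{k:\ \ell_k(x_i)>1\}.$$
This is the probability that $x_i$ lies in a cluster of more than average size when $k$ is drawn uniformly. Call $x_i$ *clustered* if $F_K(t_i)>1/2$. Let $\varphi$ be the fraction of samples that are not clustered, and let $D$ be the diameter of the data.

* Two clustered samples are *linked* if their distance is less than $D\varphi$.
* Two successive clustered samples $x_i,x_{i'}$ belong to the same *window* if all of $x_i,\dots,x_{i'}$ lie within $D\varphi$ of $x_i$.

The function $F_K$ and the links use only the unordered data. No velocity is estimated, and the measurement errors may far exceed the distance the signal travels between samples.

**Theorem 2.** *There are positive constants $a<b$, $B$ and $L_0$ with the following property. Let $L\ge L_0$, let $K\ge3BL$ be admissible, and put $\delta=L^{-3/2}$. Call a passage deep if $\min|y|\le a\delta$, and shallow if $\min|y|\ge b\delta$.*

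*(i) If $r(q(t_i))\le a\delta$, then $F_K(t_i)\ge1-BL/K$. If $r(q(t_i))\ge b\delta$, then $F_K(t_i)\le BL/K$.*

*(ii) Each clustered sample lies within $C\delta$ of a fixed point. Two such samples are linked exactly when this fixed point is the same.*

*(iii) Every window lies in a passage. A passage contains at most one window, a shallow passage contains none, and a deep passage contains exactly one. The borders of the latter are within a time $C$ of $t^-$ and $t^+$, the first and last times of the passage with $|y|\le a\delta$.*

*(iv) Passages longer than $C\log L$ are deep. Passages shorter than $c\log L$ are shallow.*

*In particular, suppose every passage is deep or shallow. Then the number of linked classes equals the number of fixed points with a deep passage, and the windows list the deep passages in their true order.*

The times $t^\pm$ depend neither on $K$ nor on which balanced solutions were found.

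*Proof.* (i) Take $B>|\Xi|$. For $BL\le k\le K$, condition (1) gives $\rho_k\le(B^{-3/2}+2\varepsilon)\delta$. By (3),
$$\tfrac12r(q(t_i))-\nu\le r(x_i)\le2r(q(t_i))+\nu .$$
Choose a small constant $a_1$, and then $B$ and $\varepsilon$ with $B^{-3/2},\varepsilon\le a_1$. If $r(q(t_i))\le a_1\delta$, Theorem 1 gives $\ell_k(x_i)\ge c(6a_1)^{-2/3}>1$. If $r(q(t_i))\ge b\delta$ with $b$ large, it gives $\ell_k(x_i)\le Cb^{-2/3}<1$. The runs with $k<BL$ form a fraction at most $BL/K\le1/3$ of all runs. This proves (i) for every $a\le a_1$.

(ii) By (i) and (3), clustered samples lie within $C\delta$ of $\Xi$. For large $L$, no sample in $B(x_*,1/4)$ is clustered, so $\varphi\ge c/L$. A sample that is not clustered has $r(q)\ge a_1\delta/2$ on its sampling interval. Lemma 1(i) then gives $\varphi\le C(\log L)/L$. In particular, clustered samples exist, and $1/2\le D\le C$. For $L\ge L_0$ we obtain
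$$C\delta<D\varphi<1. \tag{9}$$
Distinct fixed points are more than $4$ apart, so (ii) follows.

(iii) Between two clustered samples of one passage, Lemma 1(ii) and (3) keep all samples within $C\delta$ of $\xi$. By (9), the two samples belong to one window. Between clustered samples of different passages the signal reaches $|y|=2$, so the window ends. Shallow passages contain no clustered samples, by (i).

In a deep passage, Lemma 1(ii) gives $|y|\le C\max\{a\delta,\eta\}$ on $[t^-,t^+]$. Choose $a$, and then $\varepsilon$, small enough. Then all sampling times in $[t^--\Delta,t^+]$ have $|y|\le a_1\delta$ and are clustered. There is at least one such time. If a clustered time $t_i$ of the passage precedes $t^-$, Lemma 1(ii) gives $a\delta\le|y|\le C\delta$ on $[t_i,t^-]$. By Lemma 1(i), $t^--t_i\le C$. The argument at $t^+$ is the same.

(iv) A passage that is not deep meets at most $C\log L$ dyadic shells, so Lemma 1(i) bounds its length. By (A1), every passage contains a time with $|y|\ge1$. Since the speed is at most $\Lambda|y|+\eta$, travel between this level and $b\delta$ takes a time at least $c\log L$. ∎

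### Choosing K from the data

**Corollary 3.** *Compute a balanced solution with $k_0=\lceil\log n\rceil$ centers. Let $n_{\min}$ be the size of its smallest cluster, and put $K=\lceil n/n_{\min}\rceil$. If*
$$L\ge C,\qquad \eta L^{3/2}\le c,\qquad \sigma L^{3/2}\log n\le c,\qquad \Delta L\log n\le c,$$
*then all conclusions of Theorem 2 hold. The procedure takes only the samples as input and runs in polynomial time.*

*Proof.* Since $n\ge L$, the number $k_0$ is large. It is admissible, and $\rho_{k_0}$ is small. By Theorem 1, every load is at least $c/L$, and $\ell_{k_0}(x_*)\le C/L$. Hence $K\asymp k_0L$. It follows that $K\ge3BL$ and that $K$ is admissible. Finally $K\le n$, and each run needs polynomially many moves. ∎

### Noise models and the convection example

The Rayleigh–Bénard model of [2] is $\dot q_i=q_i(1-q_i^2-4q_{i+1}^2)+\Gamma_i$, with indices modulo 3. Its fixed points are:

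* the origin, with the triple eigenvalue $1$;
* six saddles on the axes, with eigenvalues $1,-2,-3$;
* eight points with all $q_i^2=1/5$, with eigenvalues of real parts $-2,\frac25,\frac25$.

All are hyperbolic. A signal that follows the heteroclinic cycle through a fixed number of saddles satisfies (A1) and (A2) with $J=1$. Consider the itinerary of [2], which starts at one saddle, visits two others and returns. Under the conditions of Corollary 3, with dwell times above $C\log L$, the output is exactly three fixed points and four windows.

In noise-driven cycles, dwell times are logarithmic in the noise amplitude [16, 17]. The noise is then exponentially small in $L$, whereas (1) asks only for a negative power of $L$.

White noise can be brought into the same form. Suppose $dX=f(X)\,dt+\zeta\,d\mathcal W$ with a Brownian motion $\mathcal W$. Let $de=-e\,dt+\zeta\,d\mathcal W$ with $e(0)=0$. Then $q=X-e$ solves $\dot q=f(q+e)+e$. So one may take $\eta=C\max|e|$, and samples of $X$ satisfy (A3) for any $\sigma\ge\max|e|$. The standard Gaussian tail bound gives $\max|e|\le C\zeta\sqrt{\log(2T/p)}$ with probability at least $1-p$. Assumptions (A1) and (A2) are then conditions on the path $q$.

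Independent Gaussian measurement errors of any fixed variance can be treated by averaging $n^2$ raw values in $n$ blocks. This gives $\sigma=O(\sqrt{(\log n)/n})$ with probability at least $1-1/n$. For $J=1$, the conditions on $\sigma$ and $\Delta$ then hold at all sufficiently high sampling rates.

### Comparison with the earlier membership function

Let $A_k(t)$ be the integral of $d_2-d_1$ over the cluster occupied at time $t$. Let $Z_k=\int(d_2-d_1)\,d\mu$. The function $M_K(t)$ of [2] is the normalization of
$$S_K(t)=\sum_{k=2}^K A_k(t)/Z_k .$$

**Proposition 4.** *Let $\eta=\sigma=0$, let all runs be balanced, and let $K\ge CL^2$ be admissible. With $\Phi_i=(r(x_i)+K^{-3/2})^{-1/3}$,*
$$c\,\Phi_i\le S_K(t_i)\le C(L+\log K)\,\Phi_i .$$

*Proof.* The terms with $k\le|\Xi|$ contribute at most $C$. For the others, (4), (7) and (8) give
$$A_k\ge c\gamma/h\ge ck^{-2}(r+k^{-3/2})^{-1/3}.$$
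Summing over clusters gives $Z_k\ge c/k$. Lemma 2(c) gives $Z_k\le C\int h\,d\mu\le C(1+Lk^{-1/2})/k$. The terms with $K/2\le k\le K$ now yield the lower bound.

Next, $A_k\le Ch\,\mu(V_j)$. If $r\ge Ck^{-3/2}$, Theorem 1 gives $A_k/Z_k\le Cr^{-1/3}/k$. These terms sum to at most $C\Phi_i\log K$. Otherwise $\mu(V_j)\le L$ gives $A_k/Z_k\le CLk^{-1/2}$. These terms sum to at most $CL\Phi_i$. ∎

Suppose some sample has $r\le K^{-3/2}$. Then $M_K$ exceeds half its maximum only where $r\le C(L+\log K)^3K^{-3/2}$. Since $|\dot r|\le\Lambda r$, these times are separated from the level $r=a\delta$ by at least
$$\frac{3}{2\Lambda}\log K-C\log(L+\log K).$$
So the plateaus of $M_K$ recede with $K$, even for globally optimal K-Means.

The implementation in [2] starts from random data points and stops after 25 steps. For such runs the defect is stronger. We state it for a continuous record, where $\mu$ is the image of $dt$ under $q$.

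**Theorem 5.** *Let $q:[0,T]\to\mathbb R^N$ be an injective $C^2$ curve with speed $v=|\dot q|>0$. Independently for each $k$, place the initial centers at $q(\tau_1),\dots,q(\tau_k)$, for independent uniform times $\tau_j$. Perform a fixed number of K-Means steps, leaving the center of an empty cluster in place. Then, for any $t,t'\in(0,T)$, almost surely*
$$\lim_{K\to\infty}\frac{M_K(t)}{M_K(t')}=\frac{v(t)}{v(t')} .$$

*Proof.* Here constants may depend on $q$ and on the number of steps. Take $T=1$ and order the seeds $\tau_j$.

*A flat model.* Run the same steps from the same seeds on the uniform circle $\mathbb R/\mathbb Z$. One step replaces $\tau_j$ by $(\tau_{j-1}+2\tau_j+\tau_{j+1})/4$, so new spacings are averages of old ones. Let $\tilde A_j$ be the integral of $d_2-d_1$ over the final flat cluster $I_j$. It is a positive function of boundedly many neighboring initial spacings. It is homogeneous of degree two and at most the square of their sum.

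*Locality.* Put $g=20(\log k)/k$, and call a spacing short if it is below $k^{-1.1}$. Let $E_k$ be the event that

* all spacings in $[0,1]$ are at most $g$;
* every interval of length $g$ holds at most $C\log k$ seeds;
* at most $k^{0.95}$ spacings are short.

The spacings are distributed as independent exponential variables divided by their sum. Chernoff bounds give $P(E_k^c)=O(k^{-3})$.

A step moves each center by at most $\max d_1$, so $\max d_1$ at most doubles. On $E_k$, all centers therefore stay within $Cg$ of their initial positions, and $d_2\le Cg$. Since $q$ is bi-Lipschitz, each cluster occupies times within $Cg$ of its seed. All cluster integrals, curved or flat, are at most $Cg^2$.

*Comparison.* Call a seed regular if no short spacing and no end of $[0,1]$ lies within $C_1g$ of it, where $C_1$ is large. We claim that, near a regular seed, each center equals $q(\text{its flat position})+O(g^2)$. We argue by induction on the steps, shrinking the neighborhood by $Cg$ each time.

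Let two nearby centers $z,z'$ have flat positions $\tau<\tau'$. Then $\tau'-\tau\ge k^{-1.1}$, which is much larger than $g^2$. For times $t$ within $Cg$ of $\tau$, Taylor expansion gives
$$\frac{|q(t)-z|^2-|q(t)-z'|^2}{2(\tau'-\tau)}=\Big(t-\frac{\tau+\tau'}2\Big)\big(v(\tau)^2+o(1)\big)+O(g^2).$$
So curved and flat clusters agree except within $O(g^2)$ of the ends of $I_j$. Their mean times differ by $O(g^2)$. The centroid of a curved cluster is $q(\text{mean time})+O(g^2)$, which completes the induction.

Distances to nearby centers are now $v(\tau_j)$ times the flat distances, up to $O(g^2)$. The cluster of a regular seed thus has the integral $v(\tau_j)\tilde A_j+O(g^3)$.

*The denominator.* On $E_k$, only $O(k^{0.95}\log k)$ seeds are not regular. Hence
$$Z_k=\sum_jv(\tau_j)\tilde A_j+o(1/k).$$
Almost surely $\max_j|\tau_j-j/k|\to0$, by the Dvoretzky–Kiefer–Wolfowitz inequality. Multiply the $\tilde A_j$ by the squared sum of the exponential variables. Apart from boundedly many at the ends, they become identically distributed, with finite range of dependence and all moments finite. A fourth-moment bound and the Borel–Cantelli lemma show that $kZ_k$ converges almost surely to a constant $\kappa>0$.

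*The numerator.* Let $\tilde A(t)=\tilde A_j$ for $t\in I_j$. By rotation invariance, $\alpha_k=k^2\,\mathbb E\tilde A(t)$ does not depend on $t$. Integrating over $t$ gives $\alpha_k=k^2\,\mathbb E\sum_j\tilde A_j|I_j|\ge c$, because each term has mean of order $k^{-3}$.

With probability $1-O(k^{-0.1}\log k)$, the time $t$ lies in the flat cluster of a regular seed and is farther than $Cg^2$ from its ends. Thus the independent variables $Y_k=k^2A_k(t)1_{E_k}$ satisfy
$$0\le Y_k\le C\log^2k,\qquad \mathbb EY_k=v(t)\alpha_k+o(1).$$
By Kolmogorov's criterion, $\sum_k(Y_k-\mathbb EY_k)/k$ converges almost surely. Also, almost surely only finitely many $E_k$ fail. Therefore
$$S_K(t)=(1+o(1))\,\frac{v(t)}{\kappa}\sum_{k=2}^K\frac{\alpha_k}{k}.$$
The same holds at $t'$, and the claim follows. ∎

In this limit $M_K$ is small near the fixed points and large in the transitions. This does not contradict the simulation with $K=30$ in [2], but it shows that the outcome depends on the cutoff $K$.

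## 4 Conclusion

Outside a small core, the size of a balanced K-Means cluster is comparable to the power $-2/3$ of its distance from the nearest fixed point, times a factor common to all clusters. Comparing each size with the average therefore selects a neighborhood of the fixed points whose scale does not depend on $k$. This gives a polynomial-time criterion, free of tuning parameters, that recovers the number of saddles and their time windows under dynamical and measurement noise.

The guarantee requires hyperbolic fixed points and long dwell times. Its constants have not been evaluated numerically, and no simulations are reported here.
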